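\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Remark}[Definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\II}{\mathrm{II}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Ruled nodal surfaces of Laplace eigenfunctions in $\R^3$:
a short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Agranovsky's theorem that an irreducible real
analytically ruled surface in $\R^3$ without parallel rulings is a common nodal
set of a Paley--Wiener family of Laplace eigenfunctions exactly when it is a
harmonic cone. The main point is that, by the maximum principle, the exponential
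type of the family is convex along the geodesics of any nodal surface. The proof
starts from the Paley--Wiener estimate itself and uses no microlocal analysis.
\end{abstract}

\section{Introduction}

A surface on which a whole spectrum of Laplace eigenfunctions vanishes is
expected to be very rigid. Agranovsky and Quinto \cite{AQ1} conjectured that such
surfaces are cones, and proved this in the plane. Agranovsky \cite{Ag} proved it
for irreducible real analytically ruled surfaces in $\R^3$ with no parallel
rulings.

His proof has two difficult ingredients. One is a symmetry theorem for supports,
which comes from the theory of analytic wave front sets. The other is a long
classification of the singular points of algebraic ruled surfaces. In this
article the first is replaced by the maximum principle and the second by one
application of the implicit function theorem. Only textbook facts are used
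without proof.

\section{Content}

Sections \ref{S:main}--\ref{S:strategy} contain the statements, the background
and an outline. Sections \ref{S:prelim}--\ref{S:proof} contain the complete proof.

\section{Main results}\label{S:main}

\subsection{Nodal surfaces version}

\begin{Definition}
Let $\varphi_\lambda$, $\lambda>0$, be solutions of
$\Delta\varphi_\lambda=-\lambda^2\varphi_\lambda$ in $\R^3$, not all zero. They
form a {\bf Paley--Wiener family} if, for every $x$, the function
$\lambda\mapsto\varphi_\lambda(x)$ has an even entire extension, and
\begin{equation}\label{E:PW}
|\varphi_\lambda(x)|\le C(1+|\lambda|)^N e^{(R+|x|)|{\rm Im}\,\lambda|}
\end{equation}
with constants $C,R>0$ and $N\in\mathbb N$. A set on which all the
$\varphi_\lambda$ vanish is a {\bf common nodal set} of the family.
\end{Definition}

A {\bf cone} is a union of straight lines through one point. It is {\bf harmonic}
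if it lies in a translate of the zero set of a nonzero homogeneous harmonic
polynomial.

We index the rulings of a surface by the circle $\T$ that parametrizes its closed
base curve.

\begin{Definition}
An {\bf irreducible real analytically ruled surface} is a union
$S=\bigcup_{t\in\T}L_t$ of straight lines such that near each point of $\T$ there
is a continuous coordinate $t\in(-1,1)$ in which $L_t=u(t)+\R e(t)$, with $u,e$
real analytic and $|e|=1$. It has {\bf no parallel generating lines} if $L_t$ and
$L_s$ have different directions for $t\ne s$.
\end{Definition}

\begin{Remark}\rm
No nondegeneracy of $u,e$ is assumed. From the last condition we use only that
$t\mapsto L_t$ is locally injective and that distinct rulings are not parallel.
Thus the base curve may also meet a ruling several times.
\end{Remark}

The main theorem of \cite{Ag} is the following.

\begin{Theorem}\label{T:main}
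An irreducible real analytically ruled surface $S\subset\R^3$ with no parallel
generating lines is a common nodal set of some Paley--Wiener family if and only
if it is a harmonic cone.
\end{Theorem}

In particular, a common nodal set that is a finite union of such surfaces is a
finite union of harmonic cones.

\subsection{Injectivity sets version}

Let $dA$ be the normalized area measure on the unit sphere $S^2$, and let
$\mathcal Rf(x,t)=\int_{S^2}f(x+t\omega)\,dA(\omega)$. One calls $S$ an
{\bf injectivity set} if $f=0$ is the only compactly supported continuous
function with $\mathcal Rf=0$ on $S\times(0,\infty)$.

\begin{Corollary}\label{C:inj}
A surface $S$ as in Theorem \ref{T:main} fails to be an injectivity set exactly
when it is a harmonic cone.
\end{Corollary}

\section{Background}

Lin and Pinkus \cite{LP} observed that a non-injectivity set lies in the zero set
of a harmonic polynomial. This does not suffice for Theorem \ref{T:main}, as the
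hyperboloid $x_1^2+x_2^2-2x_3^2=1$ shows. Agranovsky and Quinto \cite{AQ1,AQ2}
excluded such surfaces by microlocal analysis: they showed that no chord of a
non-injectivity set can be normal to it at two points of analyticity. In
\cite{AQ2,Ag} this is applied to the common perpendicular of two most distant
rulings. The classification of singularities in \cite{Ag} deals with the ends of
that chord. We know of no other proof of Theorem \ref{T:main}.

We keep three ideas from \cite{Ag}. The first is the treatment of pairwise
intersecting rulings (Lemma \ref{L:cone}). The second is to examine a singular
point in a pencil of planes and to use that a nonzero harmonic polynomial cannot
vanish to second order on a plane (Lemma \ref{L:immersed}). The third is the final
passage from a cone to a harmonic cone. The ``if'' part is standard.

Section \ref{S:type} takes the place of the microlocal argument. Its nearest
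relatives are the finite propagation speed arguments of Finch, Patch and Rakesh
\cite{FPR} and of Ambartsoumian and Kuchment \cite{AK}, who also regard the nodal
surface as a Dirichlet boundary. Lemma \ref{L:local} is a frequency-side form of
the Holmgren--John uniqueness theorem for the wave equation. The use of convex
functions against closed geodesics is familiar from Riemannian geometry \cite{BO}.

\section{The strategy of the proof of the main result}\label{S:strategy}

\noindent{\bf Step 1.} Letting $\lambda\to0$ produces a harmonic polynomial that
vanishes on $S$.

\smallskip\noindent{\bf Step 2.} Letting $\lambda\to i\infty$ produces a function
$r(x)$ that is convex along the geodesics of a nodal surface. It follows that the
asymptotic directions along a curved arc of a closed geodesic are all parallel.

\smallskip\noindent{\bf Step 3.} If $S$ is not a cone, the polynomial of Step 1
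forces $S$ to be an immersed surface.

\smallskip\noindent{\bf Step 4.} The shortest loop around this surface is a
closed geodesic. By Step 2 it crosses parallel rulings, which is forbidden.

\section{Preliminary observations}\label{S:prelim}

Fix a Paley--Wiener family. After multiplying it by a small constant times
$(\sin\lambda/\lambda)^N$ and increasing $R$, we may assume that
\begin{equation}\label{E:bound}
|\varphi_\lambda(x)|\le e^{(R+|x|)|{\rm Im}\,\lambda|}.
\end{equation}
By Vitali's theorem, $\varphi_\lambda(x)$ is continuous on $\mathbb C\times\R^3$.
For a test function $\chi$, the entire function
$\int\varphi_\lambda\,(\Delta\chi+\lambda^2\chi)\,dx$ vanishes for $\lambda>0$, and
hence identically. So $\varphi_\lambda$ is a smooth solution of
$\Delta\varphi_\lambda=-\lambda^2\varphi_\lambda$ for every complex $\lambda$.
Vanishing at a given point likewise extends from $\lambda>0$ to all $\lambda$.

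\begin{Lemma}\label{L:H}
A common nodal set lies in the zero set of a nonzero real harmonic polynomial $H$.
\end{Lemma}

\pf Write $\varphi_\lambda=\sum_k\lambda^kQ_k$. Every $Q_k$ vanishes on the set.
Cauchy's formula on the circle $|\lambda|=(1+|x|)^{-1}$ shows that $Q_k$ is
continuous and $|Q_k(x)|\le e^{R+1}(1+|x|)^k$. Since $\Delta Q_k=-Q_{k-2}$ (with
$Q_{-1}=Q_{-2}=0$), the first nonzero $Q_k$ is harmonic. It is a polynomial by
Liouville's theorem. Take its real or imaginary part. \epf

We write $j_l$ for the spherical Bessel functions. Recall that
$|j_l(is)|\sim e^s/(2s)$ as $s\to+\infty$.

\section{Exponential type and closed geodesics}\label{S:type}

Define
$$r(x)=\sup_{y\in\R^3,\ \tau>0}\Big(\frac1\tau\log|\varphi_{i\tau}(y)|-|y-x|\Big).$$
This is the best constant $R$ in (\ref{E:bound}), for $\lambda=i\tau$, when the
origin is moved to $x$. It is finite, by (\ref{E:bound}) and because the family is
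not zero. The definition gives at once
\begin{equation}\label{E:lip}
|r(x)-r(y)|\le|x-y|,\qquad |\varphi_{i\tau}(x)|\le e^{\tau r(x)}.
\end{equation}
We first show that $r$ can be estimated locally.

\begin{Lemma}\label{L:local}
If $|\varphi_{i\tau}|\le Ce^{A\tau}$ in a fixed neighborhood of $x$ for all
$\tau\ge1$, then $r(x)\le A$.
\end{Lemma}

\pf For a spherical harmonic $Y$ of degree $l$, put
$$F(\lambda,\rho)=\int_{S^2}\varphi_\lambda(x+\rho\omega)Y(\omega)\,dA(\omega).$$
Separation of variables gives $F(i\tau,\rho)=c(\tau)j_l(i\tau\rho)$. Fix $\rho>0$
and a small $\varepsilon>0$. As $\tau\to+\infty$,
$$F(i\tau,\rho)=\frac{j_l(i\tau\rho)}{j_l(i\tau\varepsilon)}\,F(i\tau,\varepsilon)
=O\big(e^{(A+\rho)\tau}\big).$$
By linearity, this bound also holds when $Y$ is any finite sum of spherical
harmonics.

For such $Y$, the entire function $e^{i(A+\rho)\lambda}F(\lambda,\rho)$ is
therefore bounded on the positive imaginary axis. By (\ref{E:bound}) it has
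exponential type and is bounded by $\|Y\|_{L^1}$ on the real axis. By the
Phragm\'en--Lindel\"of theorem \cite[Section 6.2]{Bo}, a function with these
properties is bounded by $\|Y\|_{L^1}$ in the whole upper half-plane. Thus
$$|F(i\tau,\rho)|\le\|Y\|_{L^1}\,e^{(A+\rho)\tau},\qquad\tau>0.$$
These $Y$ are dense in $L^1(S^2)$, so
$|\varphi_{i\tau}(x+\rho\omega)|\le e^{(A+\rho)\tau}$ for all $\rho,\omega,\tau$.
This says that $r(x)\le A$. \epf

\begin{Lemma}\label{L:max}
Let $B$ be the open ball with center $q$ and radius $\rho$. Let $\Omega\subset B$
be open, with $q\in\overline\Omega$ and
$\Sigma:=\partial\Omega\cap\partial B\ne\emptyset$. If the family vanishes on
$\partial\Omega\cap B$, then $r=r(q)+\rho$ at some point of $\Sigma$.
\end{Lemma}

\pf Let $m=\max_\Sigma r$. Both $\varphi_{i\tau}$ and the positive function
$$v(y)=e^{m\tau}\,\frac{\rho\,\sinh(\tau|y-q|)}{|y-q|\,\sinh(\tau\rho)}$$
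solve $\Delta w=\tau^2w$, and $|\varphi_{i\tau}|\le v$ on $\partial\Omega$ by
(\ref{E:lip}). A real solution of this equation has no positive interior maximum.
Applying this to ${\rm Re}(c\varphi_{i\tau})-v$ with $|c|=1$, we get
$$|\varphi_{i\tau}(y)|\le v(y)\le C_\rho\,\tau\,e^{(m-\rho+|y-q|)\tau},
\qquad y\in\Omega,\ \tau\ge1.$$
By Lemma \ref{L:local}, $r(x)\le m-\rho+|x-q|$ for $x\in\Omega$. Letting $x\to q$
gives $m\ge r(q)+\rho$. The opposite inequality follows from (\ref{E:lip}). \epf

In the rest of this section, $M$ is a smooth immersed surface in $\R^3$ on which
the family vanishes. Geodesics have unit speed and are differentiated as curves in
$\R^3$, so their second derivatives are normal to $M$.

\begin{Lemma}\label{L:support}
Let $\nu$ be either unit normal of $M$ at a point $q$. There is a unit vector
$\theta$ such that
$$\langle\theta,\nu\rangle\ge0\qquad\mbox{and}\qquad
r(x)\ge r(q)+\langle\theta,x-q\rangle\quad\mbox{for all }x\in\R^3.$$
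\end{Lemma}

\pf The sheet of $M$ through $q$ is locally a graph over its tangent plane. For
small $\rho$, apply Lemma \ref{L:max} to the part of $B$ on the $\nu$-side of this
graph. We obtain a unit vector $\theta_\rho$ with
$$r(q+\rho\theta_\rho)=r(q)+\rho,\qquad\langle\theta_\rho,\nu\rangle\ge-C\rho.$$
For $s>\rho$, apply Lemma \ref{L:max} again, now to the whole ball with center
$q+\rho\theta_\rho$ and radius $s-\rho$. At some point of its boundary,
$r=r(q)+s$. By (\ref{E:lip}) this point is at distance at least $s$ from $q$, so it
is $q+s\theta_\rho$. Hence
$$r(x)\ge r(q)+s-|x-q-s\theta_\rho|\ \longrightarrow\
r(q)+\langle\theta_\rho,x-q\rangle\qquad(s\to\infty).$$
Let $\theta$ be a limit point of $\theta_\rho$ as $\rho\to0$. \epf

\begin{Lemma}\label{L:convex}
The function $r$ is convex along every geodesic $\gamma$ of $M$.
\end{Lemma}

\pf Given $s_0$, choose the normal $\nu$ at $\gamma(s_0)$ with
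$\gamma''(s_0)=|\gamma''(s_0)|\,\nu$, and take $\theta$ from Lemma
\ref{L:support}. The smooth function
$\psi(s)=\langle\theta,\gamma(s)-\gamma(s_0)\rangle$ satisfies
\begin{equation}\label{E:psi}
\psi(s)\le r(\gamma(s))-r(\gamma(s_0)),\qquad\psi(s_0)=0,\qquad\psi''(s_0)\ge0.
\end{equation}
If $r\circ\gamma$ were not convex, then $r(\gamma(s))+\varepsilon s^2+cs$ would
have a local maximum at some $s_0$, for suitable $\varepsilon>0$ and $c\in\R$. By
(\ref{E:psi}), so would $\psi(s)+\varepsilon s^2+cs$. But the second derivative of
this function at $s_0$ is positive. \epf

Let $\II$ be the second fundamental form of $M$. A tangent direction $v$ is
{\it asymptotic} if $\II(v,v)=0$. The direction of any straight segment in $M$ is
asymptotic.

\begin{Theorem}\label{T:closed}
Let $\gamma$ be a closed geodesic of $M$, and let $I$ be an open interval on which
$\gamma''\neq0$. Then the binormal $\beta$ of $\gamma$ is constant on $I$, and it
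spans the only asymptotic direction of $M$ at each point $\gamma(s)$, $s\in I$.
\end{Theorem}

\pf The function $r\circ\gamma$ is convex and periodic, hence constant. Fix
$s_0\in I$ and put $q=\gamma(s_0)$. By (\ref{E:psi}), $\psi$ has a maximum at $s_0$
although $\psi''(s_0)\ge0$. Therefore $\psi'$, $\psi''$ and $\psi'''$ all vanish
there:
$$\theta\perp\gamma'(s_0),\ \gamma''(s_0),\ \gamma'''(s_0).$$
So $\theta=\pm\beta(s_0)$, and the torsion of $\gamma$ vanishes at $s_0$. As
$s_0\in I$ is arbitrary, $\beta$ is constant on $I$.

The vector $\theta$ is orthogonal to $\gamma''(s_0)$, hence tangent to $M$. Let $g$
be the geodesic with $g(0)=q$ and $g'(0)=\theta$. By Lemma \ref{L:support}, the
convex function $r\circ g$ has right derivative at least $1$ at $0$. So, for small
$s>0$,
$$s\le r(g(s))-r(q)\le|g(s)-q|.$$
Thus $g$ begins with a straight segment, and $\II(\beta,\beta)=0$.

Along $I$ the unit normal $\nu=\gamma''/|\gamma''|$ of $M$ is orthogonal to the
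constant vector $\beta$. Hence $\II(\gamma',\beta)=-\langle\nu',\beta\rangle=0$.
Finally, $\II(\gamma',\gamma')=|\gamma''|$. Altogether
$\II(v,v)=|\gamma''|\,\langle v,\gamma'\rangle^2$ for every tangent vector $v$.
\epf

\section{Ruled surfaces}

In this section $S=\bigcup L_t$ is an irreducible real analytically ruled surface
with no parallel generating lines.

\begin{Lemma}\label{L:cone}
If the rulings $L_t$ are pairwise coplanar for $t$ in some interval, then $S$ is a
cone.
\end{Lemma}

\pf These rulings are not parallel, so they meet pairwise. Hence they all pass
through one point, or all lie in one plane. Either property spreads from chart to
chart over $\T$ by analyticity. In the first case we are done.

In the second case, orient $L_t$ continuously as $t$ moves around $\T$. Its angle
with a fixed axis of the plane is locally injective, hence strictly monotone. One
circuit changes the angle by a nonzero multiple of $\pi$, so at some moment it has
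changed by exactly $\pm\pi$. Distinct rulings are not parallel, so at that moment
the line is back in its initial position, with the opposite orientation. Its signed
distance from any given point of the plane has changed sign, and so has vanished on
the way. Thus $S$ is the whole plane, which is a cone. \epf

Now let $M=\{(t,x)\in\T\times\R^3:x\in L_t\}$.

\begin{Lemma}\label{L:immersed}
Suppose that $S$ is not a cone and that a nonzero harmonic polynomial $H$ vanishes
on $S$. Then $M$ has a smooth structure in which $(t,x)\mapsto x$ is an immersion.
\end{Lemma}

\pf Take any ruling, say $L_0$, and any point on it. Choose Euclidean coordinates
with this point as the origin and $L_0$ as the $x_3$-axis. For small $t$,
$$L_t=\{(a(t)+zb(t),\,z)\},$$
where $a,b$ are analytic with values in $\R^2$, and $a(0)=b(0)=0$. For complex $t$
and $z$ the same formula defines complex lines. The determinant
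$$D(t,s)=\det\big(a(t)-a(s),\ b(t)-b(s)\big)$$
vanishes exactly when $L_t$ and $L_s$ are coplanar. By Lemma \ref{L:cone},
$D\not\equiv0$, and in particular $a\not\equiv0$. After a rotation about $L_0$ and
an invertible analytic change of $t$, we have
$$a_1(t)=t^k,\qquad a_2(t)=O(t^{k+1}),\qquad k\ge1.$$
We claim that {\it $a$ and $b$ are power series in $t^k$.}

The line $L_t$ meets the plane $x_3=\sigma x_1$ at the point
$(\xi,\xi\eta,\xi\sigma)$, where
$$\xi=\frac{t^k}{1-\sigma b_1(t)},\qquad
\eta=\frac{a_2(t)}{t^k}\big(1-\sigma b_1(t)\big)+\sigma b_2(t).$$
Both functions of $(t,\sigma)$ are holomorphic near $t=0$ and vanish at $t=0$. Let
$h$ be the lowest nonzero homogeneous part of $H$, and let $n$ be its degree. The
polynomial $G(\xi,\eta,\sigma)=\xi^{-n}H(\xi,\xi\eta,\xi\sigma)$ satisfies
$$G(0,\eta,\sigma)=h(1,\eta,\sigma),\qquad
G\big(\xi(t,\sigma),\eta(t,\sigma),\sigma\big)=0.$$
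The last identity holds for real $t,\sigma$, and hence for complex ones. Setting
$t=0$ shows that $h=0$ on the plane $x_2=0$. Since $h$ is harmonic and nonzero,
$\partial h/\partial x_2$ cannot also vanish on this whole plane. So
$\partial_\eta G(0,0,\sigma_0)\ne0$ for some $\sigma_0$. By the holomorphic implicit
function theorem, near $(0,0,\sigma_0)$ the equation $G=0$ determines $\eta$ from
$\xi$ and $\sigma$.

Write $\xi=w^k$, where $w=t\,(1-\sigma b_1(t))^{-1/k}$, and put
$\zeta=e^{2\pi i/k}$. The equation $w(t^*,\sigma)=\zeta w(t,\sigma)$ defines a
holomorphic function $t^*(t,\sigma)=\zeta t+O(t^2)$ near $(0,\sigma_0)$. The
parameters $t$ and $t^*$ give the same $\xi$, and hence the same $\eta$. So $L_t$
and $L_{t^*}$ meet at $(\xi,\xi\eta,\xi\sigma)$, and
$$D\big(t,t^*(t,\sigma)\big)\equiv0.$$
The zero set of $D$ has no interior. Therefore the Jacobian
$\partial t^*/\partial\sigma$ of the map $(t,\sigma)\mapsto(t,t^*)$ vanishes
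identically, and $t^*$ depends on $t$ alone. For $t\ne0$, varying $\sigma$ now gives
infinitely many common points of $L_t$ and $L_{t^*}$. Hence $a(t^*)=a(t)$ and
$b(t^*)=b(t)$. In particular $(t^*)^k=t^k$, so $t^*=\zeta t$. This proves the claim.

Since $t\mapsto L_t$ is locally injective, $k$ is odd, and $t^k$ can serve as a new
coordinate on $\T$. This coordinate is {\it regular}, meaning that it makes
$t\mapsto L_t$ an analytic immersion into the manifold of lines: $(a',b')\ne0$. By
the inverse function theorem, regular coordinates are analytic functions of one
another. They make $\T$, and with it $M$, an analytic manifold.

Finally, repeat the argument at an arbitrary point of $M$, starting from a regular
coordinate. The claim then forces $k=1$, that is, $a'(0)\ne0$. So
$(t,z)\mapsto(a(t)+zb(t),z)$ is an immersion at that point. \epf

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

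\noindent{\bf The ``if'' part.}
Let $S\subset p+h^{-1}(0)$, where $h\neq0$ is a homogeneous harmonic polynomial of
degree $l\ge1$. Put
$$\varphi_\lambda(x)=\lambda^l\int_{S^2}e^{i\lambda\langle x-p,\omega\rangle}
h(\omega)\,dA(\omega).$$
These are eigenfunctions, they are even and entire in $\lambda$, and they satisfy
(\ref{E:PW}). The Funk--Hecke formula gives
\begin{equation}\label{E:FH}
\varphi_\lambda(p+\rho\omega)=(i\lambda)^l\,j_l(\lambda\rho)\,h(\omega),
\qquad\omega\in S^2.
\end{equation}
So the family is nonzero and vanishes on $S$.

\medskip\noindent{\bf The ``only if'' part.}
Let $S$ be a common nodal set, and take $H$ from Lemma \ref{L:H}. Suppose that $S$
is not a cone. By Lemma \ref{L:immersed}, $M$ is an immersed surface. Give it the
induced metric.

Consider the loops in $M$ that go once around $\T$. Each of them meets every ruling.
So a loop of length at most $\ell$ stays within distance $\ell$ of each of two fixed
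nonparallel rulings, which confines it to a compact part of $M$. By the
Arzel\`a--Ascoli theorem there is a shortest such loop $\gamma$. It is nonconstant
and locally minimizes length, so it is a closed geodesic.

Being closed, $\gamma$ has an arc on which $\gamma''\ne0$. Rulings have asymptotic
directions. By Theorem \ref{T:closed}, the rulings through the points of this arc
therefore all have the same direction $\beta$. The arc crosses them at right angles,
so they are not all one line. This contradicts the absence of parallel generating
lines.

Hence $S$ is a cone, with some vertex $p$. For $x\in S$ we have $H(p+s(x-p))=0$ for
all real $s$. So every homogeneous part of $H(p+\cdot)$ vanishes on $S-p$. These
parts are harmonic and not all zero, and so the cone is harmonic. \epf

\noindent{\bf Proof of Corollary \ref{C:inj}.}
For a compactly supported continuous $f\ne0$, put
\begin{align*}
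\varphi_\lambda(x)&=\int_{\R^3} f(y)\,j_0(\lambda|x-y|)\,dy
=4\pi\int_0^\infty\mathcal Rf(x,t)\,j_0(\lambda t)\,t^2\,dt\\
&=\int_{S^2}e^{i\lambda\langle x,\omega\rangle}\hat f(\lambda\omega)\,dA(\omega).
\end{align*}
By the first and third expressions, this is a nonzero Paley--Wiener family. By the
second, its common zeros are exactly the points $x$ with $\mathcal Rf(x,\cdot)=0$.
So Theorem \ref{T:main} applies to every non-injectivity set $S$ of the given kind.

Conversely, let $f(x)=\alpha(|x|)h(x)\not\equiv0$, with $\alpha$ continuous and
compactly supported. Then $\hat f(\lambda\omega)=c(\lambda)h(\omega)$, and by
(\ref{E:FH}) the family vanishes on $h^{-1}(0)$. A translation gives the general
harmonic cone. \epf

\section{Concluding remarks}

\begin{itemize}
\item The argument of \cite{Ag} works with a compactly supported distribution whose
spectral decomposition is the given family. The proof above needs only
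(\ref{E:PW}). It therefore also covers families such as $\cos\lambda x_1$, which do
not decay in $x$ and come from no such distribution.
\item The further results of \cite{Ag}, on the mutual position of the cones in a
reducible surface, on Coxeter systems and on convex supports, are derived there from
Theorem \ref{T:main}. We have not revisited those derivations, and we make no claim
about the general conjecture of \cite{AQ1}.
\end{itemize}

\end{document}
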